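\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\st}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gz}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\title{King's Conjecture up to Weighted Blowups and Small Modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The weak form of King's conjecture asks for a tilting bundle, with summands of any rank, on a smooth projective toric variety. We prove it in every dimension up to a bounded birational change. After at most $n-2$ weighted blowups, every complete toric orbifold of dimension $n\geq 2$ is isomorphic in codimension one to a projective toric orbifold which, along with all of its strata, has a tilting bundle. The conjecture for a fixed variety is not settled here.
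\end{abstract}
\maketitle

\section{Introduction}

In 1997 King \cite{King} conjectured that a smooth complete toric variety has a tilting bundle made of line bundles. This fails for surfaces \cite{HP1} and for Fano varieties \cite{Efimov}. What survives is the question of whether a projective toric variety has a tilting bundle at all, and Borisov and Hua \cite{BH} showed that such questions belong naturally to toric stacks. A tilting bundle identifies the derived category with that of a finite dimensional algebra. Under homological mirror symmetry it becomes a generator of the Fukaya category whose Floer cohomology lies in degree zero.

Full exceptional collections always exist, by a theorem of Kawamata \cite{Kaw2}, but they need not be strong. The difficulty already appears for one weighted blowup. Kerr \cite{Kerr} computed the collection contributed by the exceptional divisor, matched it with vanishing cycles in dimension two, and found morphisms of degree one between its members. Tilting bundles are known on smooth rational surfaces \cite{HP2}, on suitable fibre bundles \cite{CDM}, and, by recent work of Bakhtary \cite{Bakhtary}, on the ordinary blowup of a smooth variety when the variety and the centre both have one. The case of smooth projective toric threefolds is still part of a conjecture in \cite{Bakhtary}. There is also a positive answer for the Cox category \cite{Cox}, which is glued from all the chambers of the secondary fan and is in general larger than the derived category of any one chamber.

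In this paper we look for a tilting bundle in a single chamber. Let $X$ be a complete toric orbifold of dimension $n\geq 2$, for instance a smooth complete toric variety. We show that at most $n-2$ weighted blowups of $X$, followed by a small modification, lead to a projective toric orbifold which has a tilting bundle, as do all of its strata (Theorem 3 and Corollary 1). The bound involves neither the Picard number of $X$ nor its singularities. No blowup is needed if $X$ has $n-2$ independent pairs of opposite rays, as is the case when $X$ maps birationally to $(\p^1)^n$. Nor is one needed for the existence of a tilting bundle if the rays are in general position (Theorem 4). These results fall short of the conjecture itself: the final model is usually a stack even when $X$ is a variety, and we cannot carry the tilting bundle back across the small modification.

The proof has a homological part and a combinatorial part. The first shows that tilting bundles persist under any toric extraction of nonnegative discrepancy whose centre has a tilting bundle (Theorem 1). To iterate this one must control the centres, and they are the real obstacle. The quotient of a fan by a cone can turn a positive discrepancy into a negative one, so a stratum of a tower of such extractions need not be presented as such a tower. The second part finds a class of fans, which we call staircases, where this does not happen and which is large enough to accommodate any set of rays (Theorem 2).

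Section 2 fixes notation and recalls the gluing of silting objects, which is due to Aihara--Iyama \cite{AI} and Liu--Vit\'oria--Yang \cite{LVY}.

Section 3 treats extractions. The semiorthogonal decomposition used there is Kawamata's \cite{Kaw1, Kaw2}; see also \cite{Kerr, Li}, and \cite{BFK, HL} for the description by windows. The plan of gluing a silting object and then proving it locally free is that of \cite{Bakhtary}. The dimension bound in that paper counts the components of the decomposition. A weighted blowup can have arbitrarily many, so we prove local freeness in a different way.

Section 4 introduces staircase fans and proves the main theorem. The underlying subdivision is a relative of the chimney constructions for lattice polytopes surveyed in \cite{HPPS}. We end with the consequence for the mirror.

\section{Toric Orbifolds and Tilting Bundles}

\subsection{Toric orbifolds and their strata}
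We work over $\C$. A \emph{toric orbifold} $X$ is given by a lattice $N$, a complete simplicial fan $\Sigma$ in $N_\R$, and one nonzero vector $b_i\in N$ on each ray, indexed by $i\in I$ \cite{BCS}. We identify a cone with its set of indices, or with its set of vectors. Put $M=\Hom(N,\Z)$, embed it in $\Z^I$ by $m\mapsto (m(b_i))$, and let $\Lambda_X=\Z^I/M$. Then
$$X=[V_\Sigma/\Hom(\Lambda_X,\C^*)],$$
where $V_\Sigma\subset\C^I$ consists of the points whose vanishing coordinates form a cone of $\Sigma$. The coordinate $x_i$ has degree $\delta_i\in\Lambda_X$, the class of the $i$-th basis vector. Polynomials of degree $d$ are sections of the line bundle $\st(d)$. Two toric orbifolds with the same vectors are isomorphic outside codimension two, and we call each a \emph{small modification} of the other.

We write $\bar X$ for the coarse space and call $X$ projective if $\bar X$ is. Pushforward to $\bar X$ is exact, so Serre vanishing holds on $X$ for the pullback of an ample line bundle. Every coherent sheaf on $X$ comes from a graded module over a polynomial ring, and therefore has a finite resolution by sums of line bundles.

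For a cone $\tau$, the \emph{stratum} $X_\tau$ is the toric orbifold with lattice $N/(N\cap\operatorname{span}\tau)$ and the quotient fan, whose vectors are the images of the $b_i$ in the link of $\tau$. It is the substack $\{x_i=0,\ i\in\tau\}$ with its generic stabilizer removed. We allow $X_0=X$, and a point counts as a toric orbifold. A stratum of a stratum is a stratum.

An object \emph{generates} a triangulated category if every object is obtained from it by shifts, cones and direct summands. A \emph{tilting bundle} is a vector bundle $T$ which generates $\D(X)$ and has $\Hom^{>0}(T,T)=0$. Here $\Hom^t(A,B)=\Hom(A,B[t])$.

\begin{defn}
A projective toric orbifold is \emph{hereditarily tilting} if each of its strata, itself included, has a tilting bundle.
\end{defn}

\subsection{Gluing}
For objects $G_1,\ldots,G_r$, let $\U(G_1,\ldots,G_r)$ be the smallest full subcategory which contains all $G_i[s]$ with $s\geq0$ and is closed under extensions and direct summands.

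If $T$ is a tilting bundle, every object is represented by a bounded complex of summands of sums of $T$. When $\Hom^{>0}(T,A)=0$, the terms of positive degree in the complex for $A$ can be split off one at a time. Thus
\begin{equation}\label{aisle}
\Hom^{>0}(T,A)=0\quad\Longrightarrow\quad A\in\U(T).
\end{equation}

The next lemma is a form of the gluing in \cite{AI, LVY}.

\begin{lem}\label{glue}
Let $X$ be a toric orbifold and $G_1,\ldots,G_r\in\D(X)$. Suppose that $\Hom^{>0}(G_i,G_i)=0$ for all $i$, and that $\Hom^\bullet(G_j,G_i)=0$ for $j>i$. Put $\U=\U(G_1,\ldots,G_r)$. There is an object $P\in\U$ such that $\Hom^{>0}(P,A)=0$ for all $A\in\U$ and $P$ generates the same subcategory as the $G_i$.
\end{lem}
\begin{proof}
Fix $i$ and begin with $P_i=G_i$, so that $\Hom^{>0}(P_i,G_l)=0$ for $l\leq i$. Suppose this vanishing holds for $l<j$ but not for $l=j$. Let $s>0$ be the largest degree in which $\Hom^s(P_i,G_j)\neq0$. A basis of this finite dimensional space gives a triangle
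$$G_j[s-1]^{\oplus m}\to P_i'\to P_i\to G_j[s]^{\oplus m}.$$
Then $P_i'\in\U$. Morphisms to the shifts of $G_l$ with $l<j$ are unchanged, since $\Hom^\bullet(G_j,G_l)=0$. Because $\Hom^{>0}(G_j,G_j)=0$, the long exact sequence gives $\Hom^t(P_i',G_j)=0$ for $t\geq s$. Replace $P_i$ by $P_i'$ and repeat. After finitely many steps $\Hom^{>0}(P_i,G_l)=0$ for every $l$, and hence $\Hom^{>0}(P_i,\U)=0$. The object $P_i$ differs from $G_i$ by cones on objects $G_j$ with $j>i$, so $P=\bigoplus P_i$ generates all the $G_i$.
\end{proof}

\subsection{Weighted projective bundles}\label{bundles}
The following situation will occur twice. Let $Z$ be a projective toric orbifold with fan $\Sigma_Z$. Let $\Lambda$ be a finitely generated abelian group containing $\Lambda_Z$, and let $\lambda:\Lambda\to\Z$ vanish on $\Lambda_Z$ and have finite kernel on $\Lambda/\Lambda_Z$. Let $x_1,\ldots,x_c$ be further coordinates, of degrees $\delta_i\in\Lambda$ with $a_i=\lambda(\delta_i)>0$. Put $\eta=\sum a_i$ and $G=\Hom(\Lambda,\C^*)$, and consider
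$$\varpi:\ E=[(V_{\Sigma_Z}\times(\C^c\setminus0))/G]\longrightarrow \gz=[V_{\Sigma_Z}/G].$$

The subgroup $\Hom(\Lambda/\Lambda_Z,\C^*)$ acts trivially on $V_{\Sigma_Z}$. Hence $\D(\gz)$ is an orthogonal sum of copies of $\D(Z)$, one for each coset $d+\Lambda_Z$, embedded by pullback followed by tensoring with $\st(d)$. Let $\D(\gz)_k$ be the finite sum of the copies with $\lambda(d)=k$. We say that its objects have \emph{weight} $k$. If $T_Z$ is a tilting bundle on $Z$, then
$$F_k=\bigoplus_d T_Z\otimes\st(d),$$
with one $d$ from each coset of weight $k$, is a tilting bundle for $\D(\gz)_k$.

\begin{lem}\label{coh}
If $F$ is a vector bundle on $\gz$ of weight $k>-\eta$, then
$$R\Gamma(E,\varpi^*F)=\bigoplus_{\nu\in\Z^c_{\geq0},\ \sum\nu_ia_i=k}R\Gamma\big(\gz,F\otimes\st(-\textstyle\sum\nu_i\delta_i)\big).$$
In particular this vanishes for $-\eta<k<0$, and equals $R\Gamma(\gz,F)$ for $k=0$.
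\end{lem}
\begin{proof}
The cohomology of the structure sheaf of $\C^c\setminus0$ has a basis of monomials $x^\nu$ whose exponents are all nonnegative or all negative. In the second case $\sum\nu_ia_i\leq-\eta$. A sheaf of nonzero weight on $\gz$ has no cohomology, so the projection formula gives the result.
\end{proof}

Call a toric orbifold $X$ a \emph{weighted projective bundle} over $Z$ if the following hold. Some of its vectors $b_1,\ldots,b_c$ span a subspace $W$ of dimension $c-1$ and satisfy $\sum a_ib_i=0$ with positive integers $a_i$. The lattice of $Z$ is $N/(N\cap W)$, and the other vectors of $X$ map bijectively to those of $Z$. The cones of $X$ are the unions of a lifted cone of $Z$ and a proper subset of $\{b_1,\ldots,b_c\}$. Such an $X$ is projective if $Z$ is. It has the form $E$ above, with $\Lambda=\Lambda_X$ and with $\lambda$ given by the relation $\sum a_ib_i=0$. The next proposition is proved by the usual twisting argument; compare \cite{CDM}.

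\begin{prop}\label{bundle}
A weighted projective bundle over a projective toric orbifold with a tilting bundle has a tilting bundle.
\end{prop}
\begin{proof}
Let $A$ be ample on $\bar Z$ and put $T=\bigoplus_{k=0}^{\eta-1}\varpi^*(F_k\otimes A^{km})$. By Lemma \ref{coh} there are no morphisms of any degree from a later summand to an earlier one, and none of positive degree from a summand to itself. By the same lemma and Serre vanishing, for $m\gg0$ there are none of positive degree from an earlier summand to a later one. The subcategory generated by $T$ contains every $\st(d)$ with $0\leq\lambda(d)<\eta$. Twists of the Koszul complex of $x_1,\ldots,x_c$, which is exact on $X$, then give all line bundles.
\end{proof}

\section{Tilting Bundles on Weighted Blowups}

\subsection{Extractions}
Let $Y$ be a projective toric orbifold with fan $\Sigma$. Let $w\in N$ lie in the relative interior of a nonzero cone $\tau=\{1,\ldots,c\}$, and write $w=\sum_{i\in\tau}\alpha_ib_i$ with $\alpha_i>0$. Let $X$ be given by the star subdivision of $\Sigma$ at $w$, with $w$ as the vector on its ray. If $c=1$ the fan is unchanged and $w$ replaces $b_1$. The orbifold $X$ is projective.

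\begin{defn}
We call $X$ an \emph{extraction} of $Y$ with centre $Y_\tau$ if $\sum\alpha_i\geq1$. If the $\alpha_i$ are integers, we call it a \emph{weighted blowup}.
\end{defn}

The inequality says that the discrepancy of the new divisor is nonnegative. A weighted blowup is a morphism of stacks, and is defined in the same way when $Y$ is only complete. A general extraction is a morphism only on coarse spaces.

\begin{thm}\label{extract}
Let $X$ be an extraction of a projective toric orbifold $Y$ with centre $Y_\tau$. If $Y$ and $Y_\tau$ have tilting bundles, then so does $X$.
\end{thm}

We prove this in the present subsection and the next two. Choose positive integers with
$$a_0w=\sum_{i\in\tau}a_ib_i,\qquad a_0\leq\eta:=\sum_{i\in\tau}a_i.$$
Put $b_0=w$ and $\Lambda=\Z^{I\cup\{0\}}/M$, and let $y$ be a new coordinate of degree $\delta_0$. The relation above defines $\lambda:\Lambda\to\Z$ by
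$$\lambda(\delta_i)=a_i\ \ (i\in\tau),\qquad\lambda(\delta_0)=-a_0,\qquad\lambda(\delta_j)=0\ \text{ otherwise}.$$
Let $V\subset\C^{I\cup\{0\}}$ consist of the points whose vanishing coordinates lie in a cone of $\Sigma$, or in $\sigma\cup\{0\}$ for a cone $\sigma\supset\tau$. In the stack $[V/\Hom(\Lambda,\C^*)]$, the locus $y\neq0$ is $Y$ and the locus $(x_1,\ldots,x_c)\neq0$ is $X$. So each $d\in\Lambda$ gives line bundles $\st_X(d)$ and $\st_Y(d)$, and all line bundles arise in this way. Write $\pi:X\to\bar Y$ and $\pi_Y:Y\to\bar Y$ for the natural maps.

Let $\iota:E\to X$ be the divisor $y=0$. The coordinates outside the star of $\tau$ are invertible on $E$, and we use the group to set them equal to $1$. This replaces $\Lambda$ by its quotient by their degrees, to which $\lambda$ descends. In that quotient, the degrees of the coordinates in the link of $\tau$ generate $\Lambda_{Y_\tau}$. The quotient by these is $\Z^{\tau\cup\{0\}}$ modulo the image of $M$, a group of rank one. So $E$ is of the form considered in \S\ref{bundles}, with $Z=Y_\tau$. We use the notation $\varpi$, $\gz$ and $F_k$ from there.

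\subsection{The semiorthogonal sequence}
Let $X^\natural$ be obtained from $X$ by replacing $w$ with $a_0w$. There are morphisms $p:X^\natural\to X$ and $q:X^\natural\to Y$. The first is the $a_0$-th root stack along $E$, and the second is a weighted blowup. Following Kawamata \cite{Kaw1}, put
$$\Phi=p_*\circ Lq^*:\D(Y)\to\D(X).$$
As $p_*$ is exact, $\Phi$ takes vector bundles to sheaves. The pullback of $\st(\sum d_i\delta_i)$ has coefficient $\sum_{i\in\tau}a_id_i$ along the new divisor, and $p_*$ divides this coefficient by $a_0$ and rounds down. Hence
\begin{equation}\label{window}
\Phi(\st_Y(d))=\st_X(d)\qquad\text{when }0\leq\lambda(d)<a_0.
\end{equation}
Since $\st_Y(\delta_0)$ is trivial, every line bundle on $Y$ is $\st_Y(d)$ for a unique $d$ in this range.

\begin{lem}\label{ff}
The functor $\Phi$ is fully faithful.
\end{lem}
\begin{proof}
It is enough to test on line bundles. The functor commutes with restriction to open subsets of $\bar Y$ and is the identity over the torus. By \eqref{window} it therefore suffices to prove
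$$R\pi_*\st_X(f)=\pi_{Y*}\st_Y(f)\qquad\text{for }-\eta<\lambda(f)<a_0,$$
as subsheaves of the sheaf of rational sections. Over the chart of a maximal cone $\sigma$ not containing $\tau$, the stacks $X$ and $Y$ agree. If $\sigma\supset\tau$, let $S$ be the ring $\C[x_i,y]$ with the $x_j$, $j\notin\sigma$, inverted. Over this chart the left side differs from $S_f$ by the degree $f$ part of the local cohomology of $S$ along $(x_1,\ldots,x_c)$. That module is spanned by monomials of weight at most $-\eta$. The right side differs from $S_f$ by the degree $f$ part of $S[y^{-1}]/S$, which is spanned by monomials of weight at least $a_0$. Both sides thus equal $S_f$.
\end{proof}

Let $T$ be a tilting bundle on $Y$, and put $\Delta_k=\iota_*\varpi^*F_k$.

\begin{prop}\label{sod}
The sequence of sheaves
$$\Delta_{a_0-\eta},\ \ldots,\ \Delta_{-1},\ \Phi(T)$$
satisfies the hypotheses of Lemma \ref{glue} and generates $\D(X)$.
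\end{prop}
If $a_0=\eta$, the sequence consists of $\Phi(T)$ alone.
\begin{proof}
Lemma \ref{ff} gives $\Hom^{>0}(\Phi(T),\Phi(T))=0$. Let $a_0-\eta\leq k\leq-1$ and $0\leq\lambda(d)<a_0$. Then
$$\RHom(\st_X(d),\Delta_k)=R\Gamma(E,\varpi^*(F_k\otimes\st(-d))).$$
The weight $k-\lambda(d)$ lies strictly between $-\eta$ and $0$, so this vanishes by Lemma \ref{coh}. These line bundles generate $\Phi(\D(Y))$, and so $\Hom^\bullet(\Phi(T),\Delta_k)=0$.

Now let $k'\leq k$ both lie in the given range. Since $E$ is a Cartier divisor of class $\delta_0$, the complex $\RHom(\Delta_k,\Delta_{k'})$ sits in a triangle with
$$R\Gamma(E,\varpi^*(F_k^\vee\otimes F_{k'}))\quad\text{and}\quad R\Gamma(E,\varpi^*(F_k^\vee\otimes F_{k'}\otimes\st(\delta_0)))[-1].$$
The second weight is $k'-k-a_0$, which lies in $[1-\eta,-1]$, so the second complex vanishes. The first vanishes if $k'<k$. If $k'=k$ it equals $\RHom_\gz(F_k,F_k)$, which has no cohomology in positive degrees.

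The subcategory generated by the sequence contains $\st_X(d)$ for $0\leq\lambda(d)<a_0$, and $\st_E(d)$ for $a_0-\eta\leq\lambda(d)<0$. In the exact sequence
\begin{equation}\label{divisor}
0\to\st_X(d-\delta_0)\to\st_X(d)\to\st_E(d)\to0
\end{equation}
we have $\lambda(d-\delta_0)=\lambda(d)+a_0$. By descending induction the subcategory contains $\st_X(d)$ for all $\eta$ consecutive weights $a_0-\eta\leq\lambda(d)<a_0$. The Koszul complex of $x_1,\ldots,x_c$ then gives every line bundle.
\end{proof}

\subsection{Local freeness}
Apply Lemma \ref{glue} to the sequence of Proposition \ref{sod}, and let $\U$ and $P$ be the resulting subcategory and object. Then $P$ generates $\D(X)$ and $\Hom^{>0}(P,P)=0$. It remains to see that $P$ is a vector bundle. Fix an ample line bundle on $\bar Y$, and let $\ell\in\Lambda$ be the class of its pullback, so that $\lambda(\ell)=0$.

\medskip
\noindent{\it Claim} 1: If $\lambda(d)\geq a_0-\eta$, then $\st_X(d+m\ell)\in\U$ for all $m\gg0$.
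\medskip

Suppose first that $0\leq\lambda(d)<a_0$. For $m\gg0$, Serre vanishing and \eqref{aisle} give $\st_Y(d+m\ell)\in\U(T)$. Applying $\Phi$ and using \eqref{window} proves the claim in this range.

Next let $k=\lambda(d)$ satisfy $a_0-\eta\leq k<0$. The class $\ell$ restricts to an ample class on the coarse space of $Y_\tau$. So the same argument in $\D(\gz)_k$ gives $\st_\gz(d+m\ell)\in\U(F_k)$ for $m\gg0$, and hence $\st_E(d+m\ell)\in\U$. The sequence \eqref{divisor} and descending induction on $k$ prove the claim in this range.

Finally let $\lambda(d)\geq a_0$. The Koszul complex resolves $\st_X(d+m\ell)$ on the left by sums of the line bundles $\st_X(d-\sum_{i\in J}\delta_i+m\ell)$, with $\emptyset\neq J\subset\tau$. Their weights lie between $a_0-\eta$ and $\lambda(d)-1$. As $\U$ is closed under extensions and positive shifts, ascending induction on $\lambda(d)$ finishes the proof of the claim.

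\medskip
\noindent{\it Claim} 2: The derived dual $P^\vee$ has no cohomology sheaves in positive degrees.
\medskip

Suppose that $\mathcal H^t(P^\vee)\neq0$ for some $t>0$. This sheaf is a quotient of a sum of line bundles, so $\mathcal H^t(P^\vee)\otimes\st_X(d_0)$ has a nonzero section for some $d_0$. In particular its pushforward to $\bar X$ is nonzero. Choose $s>0$ such that $\st_X(-s\delta_0)$ descends to a line bundle on $\bar X$. That line bundle is relatively ample for $\bar X\to\bar Y$. Put $d=d_0-rs\delta_0$ with $r\gg0$. Then:
\begin{enumerate}
\item[(i)] $\lambda(d)=\lambda(d_0)+rsa_0\geq0$;
\item[(ii)] $R^{>0}\pi_*(\mathcal H^j(P^\vee)\otimes\st_X(d))=0$ for all $j$;
\item[(iii)] $\pi_*(\mathcal H^t(P^\vee)\otimes\st_X(d))\neq0$.
\end{enumerate}
For $m\gg0$, Serre vanishing on $\bar Y$ and (ii) make the hypercohomology spectral sequence degenerate. With (iii) we get
$$\Hom^t(P,\st_X(d+m\ell))=H^0\big(X,\mathcal H^t(P^\vee)\otimes\st_X(d+m\ell)\big)\neq0.$$
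By (i) and Claim 1, however, $\st_X(d+m\ell)\in\U$. This contradicts $\Hom^{>0}(P,\U)=0$ and proves Claim 2.

The object $P$ has no cohomology in positive degrees either, since $\U$ is built from nonnegative shifts of sheaves. A minimal free resolution of $P$ at a point of an atlas therefore has terms only in degrees $\leq0$, and the same holds for its dual. So it is concentrated in degree zero, and $P$ is a vector bundle. This proves Theorem \ref{extract}. \qed

\subsection{Lengthenings and surfaces}
We say that $X'$ is a \emph{lengthening} of $X$ if it has the same lattice and fan, and its vectors are $t_ib_i$ with rational numbers $t_i\geq1$.

\begin{prop}\label{length}
A lengthening of a hereditarily tilting orbifold is hereditarily tilting.
\end{prop}
\begin{proof}
We use induction on the dimension. A proper stratum of any lengthening of $X$ is a lengthening of the corresponding stratum of $X$, and so has a tilting bundle. Now pass from $X$ to $X'$ one vector at a time. Each step is an extraction with $c=1$, and its centre is a proper stratum of a lengthening of $X$. Theorem \ref{extract} applies at every step.
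\end{proof}

We also need the following low dimensional case, which for varieties is contained in \cite{HP2}.

\begin{prop}\label{surf}
Every toric orbifold of dimension at most two is hereditarily tilting.
\end{prop}
\begin{proof}
A curve, or a surface with three rays, is a weighted projective bundle over a point. A surface with four rays, two of them opposite, is one over a curve. Proposition \ref{bundle} covers these cases.

Consider any other surface. The convex hull of its vectors has at least three vertices, so two of them are not adjacent in the cyclic order of the rays. Each of these two lies in two maximal cones, and the four cones are distinct. If at both vertices the two cones had total angle at least $\pi$, there would be exactly four rays, with an opposite pair. So some vertex $w$ has the form $\alpha u+\alpha'u'$, where $u,u'$ are its neighbours and $\alpha,\alpha'>0$. As $w$ is a vertex and $0$ is an interior point, $\alpha+\alpha'>1$. The surface is thus an extraction, with centre a point, of a surface with fewer rays. Theorem \ref{extract} and induction complete the proof.
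\end{proof}

\section{Staircase Fans and King's Conjecture}

\subsection{Definition of a staircase}
Let $e\in N$ be primitive, and write $a\mapsto\bar a$ for the map $N\to N/\Z e$. Let $B$ be a projective toric orbifold with lattice $N/\Z e$ and vectors $\beta_\rho$, $\rho\in J$.

\begin{defn}
A \emph{staircase datum} over $B$ consists of
\begin{enumerate}
\item[(i)] a positive multiple $b_+\in N$ and a negative multiple $b_-\in N$ of $e$;
\item[(ii)] for each $\rho\in J$, a finite set $A_\rho\subset N$ of vectors on distinct rays, such that each $a\in A_\rho$ has $\bar a=h(a)\beta_\rho$ with $h(a)\geq1$, together with an element $v_\rho\in A_\rho$ for which $h(v_\rho)=1$;
\item[(iii)] a total order on $J$.
\end{enumerate}
\end{defn}

We call $h(a)$ the \emph{height} of $a$, and put $h(b_\pm)=0$. The points $a/h(a)$, for $a\in A_\rho$, lie on a line parallel to $e$. This orders $A_\rho$ from bottom to top, and we regard $b_-$ as lying below and $b_+$ above all of $A_\rho$. Heights need not be monotone in this order.

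A \emph{section} is a function $s$ with $s(\rho)\in A_\rho$ for all $\rho$. Start from the section $s_0(\rho)=v_\rho$. Take the first $\rho\in J$ and move its value up through $A_\rho$, one element at a time, until it reaches the top. Then do the same for the second element of $J$, and so on. This gives sections $s_1,\ldots,s_Q$. Moving down from $s_0$ in the same way gives $s_{-1},\ldots,s_{-Q'}$. On each side of $s_0$, the steps which move a given $\rho$ are consecutive, and we call them a \emph{block}. The \emph{staircase} of the datum has as its cones
\begin{equation}\label{cones}
s_j(\sigma)\cup s_{j+1}(\sigma)\ \ (-Q'\leq j<Q),\qquad s_Q(\sigma)\cup\{b_+\},\qquad s_{-Q'}(\sigma)\cup\{b_-\},
\end{equation}
and their faces, where $\sigma$ runs over the cones of $B$. Its vectors are $b_\pm$ and all the elements of the sets $A_\rho$.

\begin{lem}\label{build}
A staircase is a projective toric orbifold. If every $A_\rho$ has one element, it is a weighted projective bundle over $B$. Otherwise it is an extraction of a staircase over $B$ with one vector fewer.
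\end{lem}
\begin{proof}
The case where every $A_\rho$ has one element is clear from \eqref{cones}. Otherwise let $\rho$ be the last index with $|A_\rho|>1$, and choose $a\in A_\rho\setminus\{v_\rho\}$ of the greatest height. By symmetry assume that $a$ lies above $v_\rho$. Let $u\in A_\rho$ and $u'\in A_\rho\cup\{b_+\}$ be its lower and upper neighbours. Deleting $a$ gives a staircase datum, whose staircase $X^-$ is a projective toric orbifold by induction.

The maximal cones of $X^-$ containing $u$ and $u'$ are the cones $s(\sigma)\cup\{u'\}$, where $\sigma$ is a maximal cone containing $\rho$ and $s$ is one fixed section with $s(\rho)=u$. Indeed, if $u'\in A_\rho$ then $s$ is the section from which $\rho$ moves to $u'$, and if $u'=b_+$ then $s$ is the top section. Star subdivision at $a$ replaces each of these cones by $s(\sigma)\cup\{a\}$ and $s'(\sigma)\cup\{u'\}$, where $s'$ is $s$ with its value at $\rho$ changed to $a$. So it inserts $s'$ directly after $s$ in the list of sections. The result is the list for the original datum. When $u'=b_+$, this uses the fact that no later index has any steps.

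Finally write $a=\alpha u+\alpha'u'$ with $\alpha,\alpha'>0$. Taking heights gives
$$h(a)=\alpha h(u)+\alpha'h(u')\leq(\alpha+\alpha')h(a).$$
Hence $\alpha+\alpha'\geq1$, and the subdivision is an extraction.
\end{proof}

\subsection{The strata of a staircase}
The inequality just proved used only heights, and not the lengths of $b_\pm$. This is what allows it to pass to strata, where those lengths change uncontrollably.

\begin{lem}\label{strata}
Let $X$ be a staircase over $B$. The strata $X_{b_\pm}$ are lengthenings of $B$. For $a\in A_\rho$, the stratum $X_a$ is a staircase over a lengthening of $B_\rho$.
\end{lem}
\begin{proof}
By \eqref{cones}, the stratum $X_{b_+}$ has the lattice and fan of $B$, with vectors $h(s_Q(\rho))\beta_\rho$. The case of $b_-$ is the same.

Let $a\in A_\rho$, and let $u_-,u_+\in A_\rho\cup\{b_\pm\}$ be its lower and upper neighbours. The indices $j$ with $s_j(\rho)=a$ form an interval $[j_0,j_1]$. The cones containing $a$ are faces of
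\begin{equation}\label{link}
s_j(\sigma)\cup s_{j+1}(\sigma)\ \ (j_0\leq j<j_1),\qquad s_{j_1}(\sigma)\cup\{u_+\},\qquad s_{j_0}(\sigma)\cup\{u_-\},
\end{equation}
with $\rho\in\sigma$. The lattice of $X_a$ maps onto that of $B_\rho$ with a kernel of rank one. This kernel contains the image of $e$, and the images of $u_+$ and $u_-$ are positive and negative rational multiples of that image. They will serve as the new vectors $b_\pm$.

Let $j_*$ be the element of $[j_0,j_1]$ closest to $0$. For $\rho'$ in the link of $\rho$, put
$$A'_{\rho'}=\{s_j(\rho'):j_0\leq j\leq j_1\},\qquad v'_{\rho'}=s_{j_*}(\rho').$$
Modulo $a$, the elements of $A'_{\rho'}$ still lie on distinct rays, in the same order from bottom to top. An element $u$ maps to $h(u)$ times the vector of $B_\rho$ indexed by $\rho'$. Let $B'$ be the lengthening of $B_\rho$ by the factors $h(v'_{\rho'})\geq1$.

We check that $v'_{\rho'}$ has the least height in $A'_{\rho'}$. Each end of $[j_0,j_1]$ is an end of the whole list of sections or is adjacent to a step moving $\rho$. So a block of $\rho'$ lies entirely inside the interval or entirely outside it. If $j_*=0$ then $v'_{\rho'}=v_{\rho'}$. If $j_*>0$, either $A'_{\rho'}$ has one element, or the whole upward block of $\rho'$ comes after $s_{j_*}$, and then again $v'_{\rho'}=v_{\rho'}$. The case $j_*<0$ is symmetric. Since $v_{\rho'}$ has the least height in $A_{\rho'}$, the check is complete.

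Thus the images of $u_\pm$, $A'_{\rho'}$ and $v'_{\rho'}$, with the order inherited from $J$, form a staircase datum over $B'$. Its sections are the restrictions of $s_{j_0},\ldots,s_{j_1}$ to the link of $\rho$, with repetitions deleted. Comparing \eqref{link} with \eqref{cones} shows that its staircase is $X_a$.
\end{proof}

\begin{thm}\label{stair}
A staircase over a hereditarily tilting orbifold is hereditarily tilting.
\end{thm}
\begin{proof}
We use induction on the dimension, and for a fixed dimension on the number of vectors. Let $X$ be a staircase over $B$. By Lemma \ref{strata}, Proposition \ref{length} and the induction on dimension, the stratum of every ray of $X$ is hereditarily tilting. So all proper strata of $X$ have tilting bundles.

For $X$ itself we use Lemma \ref{build}. If $X$ is a weighted projective bundle over $B$, apply Proposition \ref{bundle}. Otherwise $X$ is an extraction of a staircase $X^-$ over $B$ with fewer vectors. By induction $X^-$ is hereditarily tilting, so both it and the centre have tilting bundles. Theorem \ref{extract} applies.
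\end{proof}

\subsection{Small modifications with a tilting bundle}
Let $A\subset N$ be a finite set of nonzero vectors on distinct rays. A \emph{chain of length $k$} in $A$ is a sequence $a_1,a_1',\ldots,a_k,a_k'$ in $A$ such that, for every $i$, the images of $a_i$ and $a_i'$ in $N_\R/\operatorname{span}(a_1,\ldots,a_{i-1})$ are nonzero and point in opposite directions. This depends only on the rays. For example, $k$ linearly independent pairs of opposite rays form a chain.

\begin{thm}\label{main}
Let $N$ have rank $n\geq2$. Suppose that $A$ positively spans $N_\R$ and contains a chain of length $n-2$. Then there is a projective, hereditarily tilting toric orbifold whose set of vectors is exactly $A$.
\end{thm}
\begin{proof}
For $n=2$, the rays of $A$ form a complete fan and Proposition \ref{surf} applies. Let $n>2$. Take $e$ primitive on the ray of $a_1$, and put $b_+=a_1$ and $b_-=a_1'$. These are the only vectors of $A$ on the line $\R e$.

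Group the other vectors into sets $A_\rho$ according to the ray $\rho$ spanned by their image in $N/\Z e$. In each $A_\rho$ choose a vector $v_\rho$ whose image is shortest, and put $\beta_\rho=\bar v_\rho$. The $\beta_\rho$ lie on distinct rays and positively span. They contain a chain of length $n-3$, on the rays through the images of $a_2,a_2',\ldots,a_{n-2},a_{n-2}'$. By induction they are the vectors of a projective, hereditarily tilting orbifold $B$.

By the choice of $v_\rho$ all heights are at least $1$. Any order on the indices $\rho$ therefore gives a staircase datum over $B$. Its staircase has the set of vectors $A$. It is projective by Lemma \ref{build} and hereditarily tilting by Theorem \ref{stair}.
\end{proof}

\begin{cor}\label{bounded}
Let $X$ be a complete toric orbifold of dimension $n\geq2$. There is a composite $X'\to X$ of at most $n-2$ weighted blowups, and a projective small modification $Y$ of $X'$, such that $Y$ and all of its strata have tilting bundles. If $X$ has $k\leq n-2$ linearly independent pairs of opposite rays, then $n-2-k$ weighted blowups suffice.
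\end{cor}
\begin{proof}
Take one vector from each of the $k$ pairs, and extend these to linearly independent vectors $a_1,\ldots,a_{n-2}$ of $X$. For each $i>k$ in turn, if $-a_i$ does not span a ray, star subdivide at a positive multiple of $-a_i$ which is an integral combination of the vectors of the smallest cone containing it. This is a weighted blowup. The resulting $X'$ has $n-2$ independent pairs of opposite rays. Apply Theorem \ref{main} to its set of vectors.
\end{proof}

Opposite rays are a degenerate configuration. At the other extreme all centres are points, and Theorem \ref{extract} suffices by itself.

\begin{thm}\label{generic}
Let $X$ be a complete toric orbifold of dimension $n$, any $n$ of whose vectors are linearly independent. Then $X$ has a projective small modification with a tilting bundle.
\end{thm}
\begin{proof}
Let $A$ be the set of vectors of $X$. By Carath\'eodory's theorem some $n+1$ elements of $A$ have the origin in their convex hull. By general position, any such hull is a simplex with the origin in its interior. Choose one of least volume. No element $w$ of $A$ lies in its interior, since replacing a suitable vertex by $w$ would give a smaller one. Its vertices define a weighted projective bundle $Y$ over a point, which has a tilting bundle by Proposition \ref{bundle}.

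Let $\varphi$ be the function which is linear on the cones of $Y$ and equals $1$ on its vectors. Then $\varphi\geq1$ on $A$. Among the elements of $A$ which are not yet vectors of $Y$, choose $w$ with $t=\varphi(w)$ least. By general position $w$ is interior to a maximal cone. Star subdivision at $w$ is thus an extraction with centre a point, and the result has a tilting bundle by Theorem \ref{extract}. The new function $\varphi'$ satisfies $\varphi'\geq\varphi/t$, as one checks on the vectors of each new cone. Hence $\varphi'\geq1$ on $A$, and we can repeat until every element of $A$ has been used.
\end{proof}

{\it Note}: The small modification is where the method stops. The functor $\Phi$ has an analogue for a flip, but that analogue does not in general take vector bundles to sheaves which are locally free. We do not know whether the weighted blowups in Corollary \ref{bounded} can always be avoided.

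\subsection{The mirror statement}
A projective toric orbifold $Y$ of dimension $n$ determines a Legendrian stop, the boundary of its Fang--Liu--Treumann--Zaslow skeleton, at infinity in the cotangent bundle of the real $n$-torus. Let $Fuk(Y^\vee)$ be the split closed derived Fukaya category of this cotangent bundle, partially wrapped with respect to the stop. It is the usual model for the mirror of $Y$, whose potential has the vectors of $Y$ as its exponents. By Kuwagaki \cite{Kuwagaki} and Ganatra--Pardon--Shende \cite{GPS}, with the appropriate sign convention for the stop, $Fuk(Y^\vee)$ is equivalent to $\D(Y)$.

\begin{cor}
Let $n\geq2$, and let $A\subset\Z^n$ be a finite set of nonzero exponents on distinct rays, with the origin in the interior of their convex hull. After at most $n-2$ exponents are added, $A$ is the set of vectors of a projective toric orbifold $Y$ for which $Fuk(Y^\vee)$ has a generator with self Floer cohomology only in degree zero. In particular $Fuk(Y^\vee)$ is the perfect derived category of a finite dimensional algebra.
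\end{cor}
\begin{proof}
Choose $n-2$ linearly independent elements of $A$, and add the negative of each one whose opposite ray contains no element of $A$. Apply Theorem \ref{main}, and carry the tilting bundle across the equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem{Bakhtary} P. Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.

\bibitem{Cox} M. Ballard, C. Berkesch, M. Brown, L. Cranton Heller, D. Erman, D. Favero, S. Ganatra, A. Hanlon and J. Huang, \emph{King's conjecture and the Cox category}, arXiv:2501.00130.

\bibitem{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019), 235--303.

\bibitem{BCS} L. Borisov, L. Chen and G. Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.

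\bibitem{BH} L. Borisov and Z. Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. 221 (2009), 277--301.

\bibitem{CDM} L. Costa, S. Di Rocco and R. M. Mir\'o-Roig, \emph{Derived category of fibrations}, Math. Res. Lett. 18 (2011), 425--432.

\bibitem{Efimov} A. Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. Lond. Math. Soc. 90 (2014), 350--372.

\bibitem{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024), 943--1042.

\bibitem{HPPS} C. Haase, A. Paffenholz, L. Piechnik and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. 270 (2021).

\bibitem{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem{HP1} L. Hille and M. Perling, \emph{A counterexample to King's conjecture}, Compos. Math. 142 (2006), 1507--1521.

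\bibitem{HP2} L. Hille and M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014), 625--644.

\bibitem{Kaw1} Y. Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005), 211--231.

\bibitem{Kaw2} Y. Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006), 517--535.

\bibitem{Kerr} G. Kerr, \emph{Weighted blowups and mirror symmetry for toric surfaces}, arXiv:math/0609162.

\bibitem{King} A. King, \emph{Tilting bundles on some rational surfaces}, unpublished manuscript, 1997.

\bibitem{Kuwagaki} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020), 2125--2197.

\bibitem{Li} O. Li, \emph{A semi-orthogonal decomposition theorem for weighted blowups}, arXiv:2501.08624.

\bibitem{LVY} Q. Liu, J. Vit\'oria and D. Yang, \emph{Gluing silting objects}, Nagoya Math. J. 216 (2014), 117--151.

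\end{thebibliography}

\end{document}
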